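# Anderson duality for TMF from the trace form of a modular curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tachikawa and Yamashita proved that a certain map $\mathrm{KO}((q))/\mathrm{TMF}\to\Sigma^{-20}I_{\mathbb Z}\mathrm{TMF}$ is an equivalence. Both known proofs deduce this from an earlier duality theorem for $\mathrm{tmf}$ or $\mathrm{Tmf}$. We give a short direct proof, which is the same at every prime. After reduction mod $p$ and base change to $\mathrm{TMF}(N)$, the map becomes the trace pairing of a modular curve over the $j$-line, followed by the residue at $j=\infty$.

## 1. The theorem and earlier work

Write $T=\mathrm{TMF}$ and $K=\mathrm{KO}((q))$. Let $Q$ be the cofiber of the $q$-expansion map $\Phi\colon T\to K$. Complexification identifies
$$\pi_{8m}K=\mathbb Z((q)),\qquad \pi_{8m+4}K=2\mathbb Z((q)).$$
We write $\operatorname{CT}$ for the constant term of a Laurent series and $\Delta$ for the modular discriminant.

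Let $I$ be the Anderson dual of the sphere, that is, the fiber of $I_{\mathbb Q}\to I_{\mathbb Q/\mathbb Z}$. For $I_{\mathbb Z}X=F(X,I)$ there is a natural exact sequence
$$0\to\operatorname{Ext}(\pi_{-n-1}X,\mathbb Z)\to\pi_nI_{\mathbb Z}X\to\operatorname{Hom}(\pi_{-n}X,\mathbb Z)\to0. \tag{1}$$

Call a map of spectra $\tau\colon Q\to\Sigma^{-20}I$ a *residue map* if the composite $\pi_{-20}K\to\pi_{-20}Q\to\pi_0I=\mathbb Z$ is
$$f\longmapsto\tfrac12\operatorname{CT}(\Delta f). \tag{2}$$
Such a map is adjoint to a $T$-module map $\alpha_\tau\colon Q\to\Sigma^{-20}I_{\mathbb Z}T$.

**Theorem.** *For every residue map $\tau$, the map*
$$\alpha_\tau\colon \mathrm{KO}((q))/\mathrm{TMF}\longrightarrow\Sigma^{-20}I_{\mathbb Z}\mathrm{TMF}$$
*is an equivalence of $\mathrm{TMF}$-modules.*

The morphism $\alpha_{\mathrm{KO}((q))/\mathrm{TMF}}$ of [TY, §2.1] is by definition $\alpha_\tau$ for a residue map $\tau$. So this is the main theorem of [TY], for the same map and with no prime inverted or completed. The construction of a residue map is recalled in §5.

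### Previous proofs

The two proofs I know of are in [TY, Appendix B].

- The proof of Tachikawa and Yamashita starts from the duality theorem for $\mathrm{tmf}$ in Bruner–Rognes [BR]. It then uses the module structure of $\pi_*\mathrm{tmf}$ to compare two completions.
- The shorter proof, due to Devalapurkar, starts from Stojanoska's theorem $I_{\mathbb Z}\mathrm{Tmf}\simeq\Sigma^{21}\mathrm{Tmf}$ [S1, S2]. It combines this with the self-duality of $\mathrm{KO}$ and the pullback $\mathrm{Tmf}\simeq T\times_K\mathrm{KO}[[q]]$.

In both, most of the work lies in the quoted duality theorem. Stojanoska proves it by homotopy fixed point spectral sequence calculations, separately at $2$ and at $3$. The other routes use Mahowald–Rezk duality, Gorenstein duality, or descent from $\mathrm{tmf}_1(3)$ and $\mathrm{tmf}_0(2)$; see [BGR]. They start from the homology of connective $\mathrm{tmf}$, which depends on the Gap Theorem [CDN].

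### What is new

The proof below assumes no Anderson duality theorem for $\mathrm{tmf}$, $\mathrm{Tmf}$, $\mathrm{KO}$ or any other spectrum. It uses no compactified moduli stack, no spectral sequence calculation and no table of homotopy groups. The primes $2$ and $3$ are treated like all the others.

The key observation is that the factor $\frac12$ in (2) cancels against the subgroup $\{\pm1\}\subset GL_2(\mathbb Z/N)$, which acts trivially on the modular curve. This turns the topological transfer into the classical trace of differentials.

The computed fact $\pi_{-21}\mathrm{TMF}=0$ is needed to *define* the map, here as in both earlier proofs. I do not reprove it. It appears only in §5 and plays no part in the proof that the map is an equivalence.

The use of level structures to study duality goes back to Stojanoska [S1]; see also Meier [Me]. Testing a given duality map after a faithful base change is in the spirit of [BR, Ch. 10]. The two algebraic lemmas in §3 are classical, and I include their proofs.

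## 2. Standard facts

**(A) Modular forms** [De; KM, Ch. 8]. Let $\mathcal M$ be the moduli stack of smooth elliptic curves, with Hodge bundle $\omega$. Put $\mathrm{MF}_k=H^0(\mathcal M,\omega^k)$, and identify forms with their $q$-expansions. Then
$$\mathrm{MF}_*=\mathbb Z[E_4,E_6,\Delta^{\pm1}]/(E_4^3-E_6^2-1728\Delta).$$
Put
$$j=E_4^3/\Delta,\qquad \theta=q\,\frac{dj}{dq}=-E_4^2E_6/\Delta .$$
For odd $k$ we have $\mathrm{MF}_k=0$. For even $k$ we have $\mathrm{MF}_k=\mathbb Z[j]\,h_k$, where $h_k$ is the unique monomial $E_4^aE_6^b\Delta^c$ of weight $k$ with $0\le a\le2$ and $0\le b\le1$. In particular $\mathrm{MF}_2=\mathbb Z[j]\,\theta$.

Let $U$ be the open part of the $j$-line where $j(j-1728)$ is invertible. Over $U$, the stack $\mathcal M$ is a $\{\pm1\}$-gerbe.

**(B) Level structures** [KM, Chs. 3, 4, 8]. For $N\ge3$ put
$$G=GL_2(\mathbb Z/N),\qquad \bar G=G/\{\pm1\},\qquad P=\mathbb Z[1/N][j].$$
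Full level $N$ structures form a $G$-torsor $Y\to\mathcal M[1/N]$. The scheme $Y$ is a smooth affine curve over $\mathbb Z[1/N]$. The map $Y\to\operatorname{Spec}P$ is finite and flat, and over $U$ it is a $\bar G$-torsor.

Hence $R_k=H^0(Y,\omega^k)$ is a finitely generated projective $P$-module, and $R_k^G=\mathrm{MF}_k[1/N]$. The element $-1\in G$ acts on $R_k$ by $(-1)^k$.

**(C) Affineness** [MM, §7]. Global sections give a symmetric monoidal equivalence from quasi-coherent sheaves on $(\mathcal M,\mathcal O^{\rm top})$ to $T$-modules. The map
$$A=T[1/N]\longrightarrow B=\mathcal O^{\rm top}(Y)=\mathrm{TMF}(N)$$
is a faithful $G$-Galois extension. Here *faithful* means that $B\otimes_AX=0$ implies $X=0$. We have $\pi_{2k}B=R_k$, and the odd homotopy groups of $B$ vanish.

**(D) The transfer** [Ro, §§6.2, 6.4]. For any Galois extension $A\to B$ with finite group $G$, the $A$-module $B$ is dualizable. There is an $A$-linear transfer $\operatorname{tr}\colon B\to A$ whose composite with $A\to B$ is $\sum_{g\in G}g$. The pairing $(x,y)\mapsto\operatorname{tr}(xy)$ identifies $B$ with $F_A(B,A)$. (For a faithful extension, this can be checked after base change to $B$, where it becomes the standard pairing on $\prod_GB$.) Thus for every $A$-module $X$ we have
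$$B\otimes_AX\simeq F_A(B,X). \tag{3}$$

**(E) The map $\Phi$.** By definition, $\Phi$ is restriction to the Tate curve. It is induced on global sections by a map of derived stacks
$$i\colon\mathcal X=[\operatorname{Spec}\mathrm{KU}((q))/C_2]\longrightarrow(\mathcal M,\mathcal O^{\rm top}).$$
The underlying map classifies the Tate curve over $\mathbb Z((q))$, with $C_2$ acting on the curve by $-1$. See [HL, §5 and Appendix A] for the construction of $\Phi$, and [DL, §1] for this formulation. In degrees divisible by $4$, $\Phi$ is the edge map $\varepsilon\colon\pi_{2k}T\to\mathrm{MF}_k$ followed by $q$-expansion.

## 3. Two classical pairings

Put $W=\mathbb Z((q))/\mathbb Z[j]$. Unadorned $\operatorname{Hom}$ is taken over $\mathbb Z$. From now on, $k$ and $l$ are integers with
$$k+l=-10.$$

**Lemma 1.**

(i) *The pairing $(u,v)\mapsto\operatorname{CT}(uv\theta)$ gives isomorphisms of $\mathbb Z[j]$-modules*
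$$W\cong\operatorname{Hom}(\mathbb Z[j],\mathbb Z),\qquad W/p\cong\operatorname{Hom}(\mathbb Z[j],\mathbb F_p).$$

(ii) *For even $k$, the pairing $(f,g)\mapsto\operatorname{CT}(\Delta fg)$ gives an isomorphism*
$$\mathbb Z((q))/\mathrm{MF}_k\cong\operatorname{Hom}(\mathrm{MF}_l,\mathbb Z).$$

*Proof.* (i) For $n\ne-1$, the series $j^n\theta=q\frac{d}{dq}\bigl(j^{n+1}/(n+1)\bigr)$ has constant term $0$. For $n=-1$ the constant term is $-1$. Since $j^{-1}=q+O(q^2)$, we have $\mathbb Z((q))=\mathbb Z((j^{-1}))$, and so
$$W=\prod_{a\ge0}\mathbb Z\,j^{-a-1}.$$
The element $\sum_a u_aj^{-a-1}$ pairs with $j^b$ to give $-u_b$. Both isomorphisms follow.

(ii) Comparing weights gives $\Delta h_kh_l=h_2=-\theta$. Also $h_k$ is a unit in $\mathbb Z((q))$. Substituting $f=uh_k$ and $g=vh_l$ reduces the claim to (i). ∎

For $x\in R_k$ and $y\in R_l$, the product $\Delta xy$ lies in $R_2$, on which $\bar G$ acts with invariants $P\theta$. Define $\langle x,y\rangle\in P$ by
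$$\sum_{g\in\bar G}g(\Delta xy)=\langle x,y\rangle\,\theta . \tag{4}$$

**Lemma 2.** *This pairing is perfect: it gives an isomorphism $R_k\cong\operatorname{Hom}_P(R_l,P)$.*

*Proof.* It suffices to show that the $R_0$-linear map
$$\delta\colon R_2\to\operatorname{Hom}_P(R_0,P\theta),\qquad \delta(\xi)(f)=\sum_{g\in\bar G}g(f\xi),$$
is bijective. Indeed, $\omega$ is a line bundle and $\Delta$ is a unit, so $x\mapsto(y\mapsto\Delta xy)$ identifies $R_k$ with $\operatorname{Hom}_{R_0}(R_l,R_2)$. Applying $\operatorname{Hom}_{R_0}(R_l,-)$ to $\delta$ then gives the lemma.

The source and target of $\delta$ are projective $P$-modules of rank $|\bar G|$. So the locus where $\delta$ is not invertible is locally cut out by one equation, its determinant. If this locus is nonempty, it contains a prime of $P$ of height at most one. Such a prime either has residue characteristic zero, or is generated by a prime number and therefore lies in $U$. It is thus enough to check $\delta$ over $U$ and over $\mathbb C[j]$.

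*Over $U$.* The form $\theta$ is invertible, because $\theta^6=\Delta j^4(j-1728)^3$. So $R_2=R_0\theta$ there, and $\delta$ is the trace form of a finite étale algebra. This form is perfect.

*Over $\mathbb C[j]$.* The usual rule $f\mapsto f\,dq/q$ identifies forms of weight two with differentials on $Y(\mathbb C)$, equivariantly, and sends $\theta$ to $dj$. Thus $\delta$ is given by the trace of differentials along $j$. The preimage of a small disc around $j_0\in\mathbb C$ is a disjoint union of discs. Each has a coordinate $z$ with $j-j_0=z^e$ for some $e\ge1$. On such a disc, the bases $\{z^a\}$ and $\{z^{e-1-b}dz\}$, for $0\le a,b<e$, are dual:
$$\sum_{\zeta^e=1}(\zeta z)^{a+e-1-b}\,d(\zeta z)=\begin{cases}e\,z^{e-1}dz=dj&\text{if }a=b,\\0&\text{if }a\ne b.\end{cases}$$
So $\delta$ is invertible at every $j_0$. ∎

## 4. Proof of the theorem

Write $\alpha=\alpha_\tau$. We show that $\alpha$ is an equivalence modulo every prime and rationally. The first statement makes the homotopy groups of its cofiber rational vector spaces, and the second then makes them zero.

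### Step 1. The map $\alpha$ is an equivalence mod $p$

Choose $N\in\{3,4\}$ prime to $p$, and put $J=\Sigma^{-20}I/p$. Since $N$ acts invertibly on $Q/p$ and on $J$, we may regard $\alpha/p$ as a map of $A$-modules $Q/p\to F(A,J)$. By (3) and faithfulness, the functor $F_A(B,-)$ detects equivalences. It therefore suffices to prove that
$$\beta\colon\ B\otimes_AQ/p\ \simeq\ F_A(B,Q/p)\ \xrightarrow{\ \alpha/p\ }\ F(B,J)$$
is an equivalence. We compute it on homotopy groups.

*The source.* Both $j$ and $j-1728$ are units in $\mathbb Z((q))$. So the base change of $\mathcal M$ along $\mathbb Z[j]\to\mathbb Z((q))$ is a $\{\pm1\}$-gerbe. The Tate curve is a section of this gerbe and identifies it with the underlying stack of $\mathcal X$. Hence $i$ is affine, and $Y\times_{\mathcal M}\mathcal X$ has underlying scheme
$$\operatorname{Spec}\bigl(R_0\otimes_{\mathbb Z[j]}\mathbb Z((q))\bigr).$$
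The sheaf $i_*\mathcal O_{\mathcal X}$ is quasi-coherent with global sections $K$. By (C), its sections over $Y$ are $B\otimes_TK$. This spectrum therefore has homotopy only in even degrees, and multiplication gives
$$R_k\otimes_{\mathbb Z[j]}\mathbb Z((q))\cong\pi_{2k}(B\otimes_TK).$$
Now $R_k$ is flat over $\mathbb Z[j]$ and $W$ is torsion-free. The long exact sequences for the cofibers of $\Phi$ and of $p$ show that $B\otimes_AQ/p$ also has homotopy only in even degrees, with
$$\pi_{2k}(B\otimes_AQ/p)=R_k\otimes_PW/p. \tag{5}$$

*The target.* Since $I_{\mathbb Q}/p=0$, the spectrum $I/p$ is the fiber of multiplication by $p$ on $I_{\mathbb Q/\mathbb Z}$. The groups $\pi_nB$ are torsion-free, so multiplication by $p$ is surjective on $\operatorname{Hom}(\pi_nB,\mathbb Q/\mathbb Z)$. Hence $F(B,J)$ has homotopy only in even degrees, and evaluation in $\pi_{-20}J=\mathbb F_p$ gives
$$\pi_{2k}F(B,J)=\operatorname{Hom}(R_l,\mathbb F_p). \tag{6}$$

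*The map.* Let $x\in R_k$, $y\in R_l$ and $u\in\pi_0K=\mathbb Z((q))$. By the construction of (3), the value $\beta(x\otimes u)(y)$ is the reduction mod $p$ of
$$\tau\bigl(\operatorname{tr}(xy)\cdot u\bigr)\in\mathbb Z[1/N].$$
The element $-1\in G$ fixes $xy\in R_{-10}$. So by (D) and (4), the modular form underlying $\operatorname{tr}(xy)\in\pi_{-20}A$ is
$$\sum_{g\in G}g(xy)=2\sum_{g\in\bar G}g(xy)=2\,\langle x,y\rangle\,\theta/\Delta .$$
We apply (2) in $\mathbb Z[1/N]$, before reducing mod $p$. The factors $2$ and $\Delta$ cancel:
$$\tau\bigl(\operatorname{tr}(xy)\cdot u\bigr)=\operatorname{CT}\bigl(u\,\langle x,y\rangle\,\theta\bigr).$$
Under (5) and (6), the map $\pi_{2k}\beta$ is therefore the composite
$$R_k\otimes_PW/p\longrightarrow\operatorname{Hom}_P(R_l,W/p)\longrightarrow\operatorname{Hom}_P\bigl(R_l,\operatorname{Hom}(P,\mathbb F_p)\bigr)=\operatorname{Hom}(R_l,\mathbb F_p).$$
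The first arrow is bijective by Lemma 2, since $R_l$ is finitely generated and projective. The second is bijective by Lemma 1(i). So $\beta$ is an equivalence.

### Step 2. The map $\alpha$ is a rational equivalence

The groups $\pi_nT$ need not be finitely generated, so we first bound the torsion. Put $\mathrm{MF}_{n/2}=0$ for odd $n$. We claim that the kernel and cokernel of $\varepsilon\colon\pi_nT\to\mathrm{MF}_{n/2}$ are killed by a positive integer.

After inverting $N$, the map $\varepsilon$ becomes $\pi_nA\to(\pi_nB)^G$. Its cokernel is killed by $|G|$, because $\operatorname{tr}(x)$ maps to $|G|x$ for invariant $x$. Its kernel is killed by $t=\operatorname{tr}(1)\in\pi_0A$, because $\operatorname{tr}$ is $A$-linear.

The element $t-|G|$ maps to zero in $\pi_0B$. By faithfulness $A[(t-|G|)^{-1}]=0$, so $t-|G|$ is nilpotent. Thus $t$ divides a power of $|G|$, and that power kills the kernel. Taking $N=3$ and $N=4$ proves the claim, since every abelian group $H$ embeds in $H[1/3]\times H[1/2]$.

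Let $c>0$ kill the kernel and cokernel. As $\mathrm{MF}_{n/2}$ is free abelian, there is a homomorphism $s\colon\mathrm{MF}_{n/2}\to\pi_nT$ with $\varepsilon s=c$. Both composites of $\varepsilon$ with $cs$ are then multiplication by $c^2$. So $\varepsilon$ becomes an isomorphism under any additive functor followed by $\otimes\,\mathbb Q$. In particular,
$$\begin{aligned}\pi_nT\otimes\mathbb Q&\cong\mathrm{MF}_{n/2}\otimes\mathbb Q,\\ \operatorname{Hom}(\pi_nT,\mathbb Z)\otimes\mathbb Q&\cong\operatorname{Hom}(\mathrm{MF}_{n/2},\mathbb Z)\otimes\mathbb Q,\\ \operatorname{Ext}(\pi_nT,\mathbb Z)\otimes\mathbb Q&=0 .\end{aligned}$$

By (1) and the injectivity of $q$-expansion, the source and target of $\alpha$ have rational homotopy only in degrees $2k$ with $k$ even. In such a degree, (2) shows that $\alpha$ is the map
$$\bigl(\mathbb Z((q))/\mathrm{MF}_k\bigr)\otimes\mathbb Q\longrightarrow\operatorname{Hom}(\mathrm{MF}_l,\mathbb Z)\otimes\mathbb Q,\qquad f\longmapsto\bigl(g\mapsto\tfrac12\operatorname{CT}(\Delta fg)\bigr).$$
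This is an isomorphism by Lemma 1(ii). The theorem is proved. ∎

## 5. Existence of a residue map

For completeness we recall the construction of the map in the theorem, following [TY0, TY]. It uses the known value $\pi_{-21}\mathrm{TMF}=0$ from the Hopkins–Mahowald computation; see [BR, Chs. 9 and 13] and [CDN].

By this vanishing, $\pi_{-20}Q$ is the cokernel of $\pi_{-20}T\to\pi_{-20}K$. The functional (2) is integer-valued on $\pi_{-20}K=2\mathbb Z((q))$. It kills the image of $\pi_{-20}T$, because $\Delta\cdot\mathrm{MF}_{-10}=\mathbb Z[j]\theta$ and $\operatorname{CT}(j^n\theta)=0$ for $n\ge0$. So it defines a homomorphism $\pi_{-20}Q\to\mathbb Z$. By (1), this homomorphism is induced by a map $\tau\colon Q\to\Sigma^{-20}I$.

The theorem applies to every choice of $\tau$, so the uniqueness statement in [TY] is not needed.
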